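\documentclass[12pt]{amsart}
\usepackage{amssymb}

\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Rt}{\widetilde{\mathcal{R}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\bcris}{\mathbf{B}_{\mathrm{cris}}}
\newcommand{\bdR}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\dcris}{\mathbf{D}_{\mathrm{cris}}}
\newcommand{\drig}{\mathbf{D}^{\dagger}_{\mathrm{rig}}}
\newcommand{\dhol}{\mathbf{D}^{+}_{\mathrm{rig}}}
\newcommand{\Hiw}{H^1_{\mathrm{Iw}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Res}{Res}

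\title[A short proof of Berger's formulas]{The Bloch-Kato exponential:
a short proof of Berger's three formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Berger's formulas, which express the Bloch-Kato
exponential, its dual and Perrin-Riou's exponential in terms of the
$(\phi,\Gamma)$-module of a crystalline representation. The formula for
the dual exponential is the easy one: it rests on two elementary lemmas
about Laurent series. We show that the same two lemmas also give the
formula for the exponential itself.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Fix a prime $p$, a finite unramified extension $F$ of $\Qp$ and a
crystalline representation $V$ of $G_F$. Over each field
$F_n=F(\mu_{p^n})$, the exponential map of Bloch and Kato \cite{BK90} and
its dual link $F_n\otimes_F\dcris(V)$ to $H^1(F_n,V)$. Perrin-Riou
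\cite{PR94} interpolated the exponentials of the twists $V(j)$, $j\gg0$,
by a single map $\Omega_{V,h}$. Her reciprocity law, proved by Colmez
\cite{Col98}, Benois \cite{Ben00} and Kato-Kurihara-Tsuji, says that the
same map gives the dual exponentials for $j\ll0$.

Berger \cite{Ber03} showed that all three maps can be read off from the
$(\phi,\Gamma)$-module $D$ of $V$ over the Robba ring, by means of the maps
$h^1_{F_n,V}:D^{\psi=1}\to H^1(F_n,V)$ of Cherbonnier and Colmez. In
particular, $\Omega_{V,h}$ is $(1-\phi)^{-1}$ followed by a differential
operator $\nabla_{h-1}\cdots\nabla_0$. His three formulas are theorems
\ref{exp}, \ref{dual} and \ref{PR} below, and theorem \ref{twist} is his
uniform statement for all twists. We prove them for every $p$ and every
$n\geq0$, with no condition on the Hodge-Tate weights or on the
eigenvalues of $\phi$.

The difficult one is the formula for the exponential. The proofs known to
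us all introduce the element
$w=\nabla_{h-1}\cdots\nabla_1\frac{\nabla_0}{\gamma_n-1}(y)$ and study it
as an analytic function. In \cite{Ber03} this takes three steps:
\begin{itemize}
\item[(a)] by evaluating $\nabla_0/(\gamma_n-1)$ at roots of unity, one
shows that $(\phi-1)w$ is divisible by $(t/\phi^n(\pi))^h$;
\item[(b)] by solving a twisted Frobenius equation in a ring of periods,
one represents the cohomology class by an element with controlled poles;
\item[(c)] by induction on $h$, one finds the Taylor expansion of $w$
modulo $t^h$ at a root of unity.
\end{itemize}
The closest proof to ours is that of Berger and Fourquaux
\cite[theorem C]{BF17}, who work in the Lubin-Tate setting. They keep (a)
and (c), but avoid (b) by using \eqref{Be} below and localizing at a root
of unity of large order. We borrow that idea. Nakamura \cite{Nak14}
constructs a fundamental exact sequence for the cohomology of
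$(\phi,\Gamma)$-modules, compares it with that of Bloch and Kato through
$B$-pairs, and then carries out (c) at all large levels; see also Riedel
\cite{Rie16}.

In our proof none of the three steps occurs. We forget where $w$ comes
from, and show (proposition \ref{key}) that
\[ h^1_{F_n,V}\bigl((\gamma_n-1)w\bigr)=\exp_{F_n,V}\bigl(p^nT_n(w)\bigr) \]
for \emph{every} $w\in D[1/t]^{\psi=1}$ such that $(\gamma_n-1)w\in D$.
Here $T_n$ is the constant term which appears in the formula for the dual
exponential. What steps (a) and (c) were meant to establish is forced by
these two conditions on $w$, through the two lemmas which serve for the
dual exponential. The only computation left is that of the first
coefficient of $\nabla_{h-1}\cdots\nabla_0$ as a power series in
$\gamma_n-1$.

The contribution of this article is this argument, which is paragraph
\ref{parexp}. The displayed identity could also be extracted from
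Nakamura's description of the exponential, but we use none of that theory.
The proof for the dual exponential is due to Cherbonnier and Colmez
\cite[IV.2.1]{CC99}, and the passage from the two formulas to
Perrin-Riou's map and her reciprocity law follows \cite{Ber03}. We write
these out in full, so that no result of \cite{Ber03} is assumed.

\section{Periods and cocycles}

This chapter defines the objects which occur in the formulas and states
the standard facts that we use about them.

\subsection{Notation}
Choose primitive $p^n$-th roots of unity $\zeta_n$ with
$\zeta_{n+1}^p=\zeta_n$. They give a basis $e_j$ of $\Qp(j)$. Let $\chi$
be the cyclotomic character, $H_F$ its kernel, $\Gamma=G_F/H_F$, and
$\Gamma_n$ the subgroup of $\Gamma$ fixing $F_n$. Put $n_0=1$ if $p$ is
odd and $n_0=2$ if $p=2$. For $n\geq n_0$, let $\gamma_n$ be the
topological generator of $\Gamma_n$ with $\log\chi(\gamma_n)=p^n$.

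Let $\RR^+=\mathbf{B}^+_{\mathrm{rig},F}$ be the ring of power series in
$\pi$ over $F$ which converge on the open unit disk, and let $\RR$ be the
ring of Laurent series which converge on some annulus $r<|\pi|<1$. They
carry a semilinear Frobenius and an action of $\Gamma$, with
$\phi(1+\pi)=(1+\pi)^p$ and $g(1+\pi)=(1+\pi)^{\chi(g)}$. We write
$t=\log(1+\pi)$ and $\partial=(1+\pi)\,d/d\pi=d/dt$.

Let $\Lambda=\Zp[[\Gamma]]$. Let $\HH\supset\Lambda$ be the algebra
generated by the torsion of $\Gamma$ and by the power series in
$\gamma_{n_0}-1$ over $\Qp$ which converge on the open unit disk. It
contains the elements
\[ \nabla_i=p^{-n}\log(\gamma_n)-i\qquad(i\in\ZZ), \]
which do not depend on $n$. The action of $\Gamma$ on $\RR^+$, $\RR$ and
$\RR[1/t]$ extends to $\HH$. One has $\nabla_0=t\partial$, and hence
$\nabla_{h-1}\cdots\nabla_0=t^h\partial^h$.

\subsection{Rings of periods and exponential maps}
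We use Fontaine's rings $\bcris\subset\bdR$ and the ring
$\Rt=\widetilde{\mathbf{B}}^\dagger_{\mathrm{rig}}\supset\RR$ of
\cite[\S2]{Ber02}, which has commuting actions of $\phi$ and $G_F$. It is
an increasing union of $G_F$-stable subrings, on the $m$-th of which there
is an injective $G_F$-equivariant ring homomorphism $\iota_m$ to $\bdR^+$
(written $\phi^{-m}$ in \cite{Ber03}). Thus $\iota_m(z)$ is defined for
$m\gg0$, for any given $z$. We have $\iota_{m+1}\phi=\iota_m$, and on
$\RR$
\[ \iota_m\Bigl(\sum a_k\pi^k\Bigr)
=\sum\phi^{-m}(a_k)\,(\zeta_me^{t/p^m}-1)^k\in F_m[[t]]. \]
On $\RR^+$ this formula defines $\iota_m$ for all $m\geq0$. By
\cite[lemme 1.1.7]{Ber08},
\begin{equation}\label{Be}
\Rt[1/t]^{\phi=1}=\bcris^{\phi=1},
\end{equation}
and on this ring every $\iota_m$ is the usual inclusion into $\bdR$.

Let $a\in F_n\otimes_F\dcris(V)$. By definition, $\exp_{F_n,V}(a)$ is the
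class in $H^1(F_n,V)$ of $\sigma\mapsto(\sigma-1)\beta$, for any $\beta$
such that
\begin{equation}\label{defexp}
\beta\in\bcris^{\phi=1}\otimes V
\quad\text{and}\quad \beta-a\in\bdR^+\otimes V.
\end{equation}
The map $\exp^*_{F_n,V^*(1)}:H^1(F_n,V)\to F_n\otimes_F\dcris(V)$ is the
transpose of $\exp_{F_n,V^*(1)}$, for the cup product and for the natural
pairing $[\cdot,\cdot]$, taken with values in $\Qp$ by means of the trace.
Our signs are those of \cite{Ber03}. A theorem of Kato
\cite[II.1.4.1]{Kat93} says that a cocycle $c$ with values in $V$ has dual
exponential $a$ if, for some $v\in\bdR\otimes V$,
\begin{equation}\label{kato}
c(\sigma)=\log\chi(\sigma)\,a+(\sigma-1)v\qquad(\sigma\in G_{F_n}).
\end{equation}

\subsection{The $(\phi,\Gamma)$-module of a crystalline representation}
Let $D=\drig(V)\subset(\Rt\otimes V)^{H_F}$ be the $(\phi,\Gamma)$-module
of $V$ over $\RR$ (see \cite{CC98,Ber02}). Every $z\in D$ is uniquely a sum
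$\sum_{i=0}^{p-1}(1+\pi)^i\phi(z_i)$ with $z_i\in D$, and one sets
$\psi(z)=z_0$. The same applies to $D[1/t]$, $\RR$ and $\RR^+$. The
operator $\psi$ is a left inverse of $\phi$, and both commute with $\HH$.
As $V$ is crystalline, we have \cite[3.6 and 3.7]{Ber02}
\[ D[1/t]=\RR[1/t]\otimes_F\dcris(V). \]
Here $\psi(f\otimes d)=\psi(f)\otimes\phi^{-1}(d)$ and
$\iota_m(f\otimes d)=\iota_m(f)\otimes\phi^{-m}(d)$. So $\iota_m$ takes
its values in
\[ M_m=F_m((t))\otimes_F\dcris(V)\subset\bdR\otimes V. \]
We write $\partial_V:M_m\to F_m\otimes_F\dcris(V)$ for the coefficient of
$t^0$.

Put $\NN(V)=\RR^+\otimes_F\dcris(V)$, with $\partial$ acting on the first
factor. From now on, $h\geq1$ is an integer with
$\Fil^{-h}\dcris(V)=\dcris(V)$. Let $\dhol(V)\subset D$ be the
$\RR^+$-span of Fontaine's module $\mathbf{D}^+(V)$. Then
$t^h\dcris(V)\subset\dhol(V)$, by \cite[\S II.2]{Ber04} applied to
$V(-h)$. Therefore $\nabla_{h-1}\cdots\nabla_0=t^h\partial^h$ maps
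$\NN(V)^{\psi=1}$ into $\dhol(V)^{\psi=1}\subset D^{\psi=1}$.

\subsection{The maps $h^1$}
The following definition is that of \cite[I.5]{CC99}, as extended to $D$
in \cite{Ber03}. Let $n\geq n_0$ and $y\in D^{\psi=1}$. Take
$b\in\Rt\otimes V$ with
\begin{equation}\label{b}
(\phi-1)b\in D^{\psi=0}\quad\text{and}\quad
(\gamma_n-1)(\phi-1)b=(\phi-1)y.
\end{equation}
Then $h^1_{F_n,V}(y)$ is the class of the continuous cocycle
\begin{equation}\label{c}
c(\sigma)=\frac{\sigma-1}{\gamma_n-1}\,y-(\sigma-1)b
\qquad(\sigma\in G_{F_n}),
\end{equation}
whose values lie in $\Rt^{\phi=1}\otimes V=V$. For $n<n_0$, one defines
$h^1_{F_n,V}$ by corestriction from $F_{n_0}$.

Such a $b$ exists, and is unique up to $V$, because $\gamma_n-1$ is
bijective on $D^{\psi=0}$ (\cite[II.6.1]{CC98}, \cite[3.1.1]{KPX14}) and
$\phi-1:\Rt\to\Rt$ is onto with kernel $\Qp$ \cite[\S4.1]{Ked05}. These
two facts serve only to make the definition meaningful. The proofs use
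nothing about $b$ besides \eqref{b}.

If $\sigma$ maps to $\gamma_n^s$ for an integer $s\geq0$, the fraction in
\eqref{c} is $1+\gamma_n+\dots+\gamma_n^{s-1}$. Such $\sigma$ are dense in
$G_{F_n}$, so identities between continuous cocycles need only be checked
on them.

\section{Proof of the formulas}

We begin with the two lemmas; both go back to \cite{CC99}. Traces are
applied to elements of $M_m$ one coefficient at a time.

\begin{lemm}\label{trace}
If $z\in D[1/t]$ and $m\gg0$, then
\[ \Tr_{F_{m+1}/F_m}\iota_{m+1}(z)=p\,\iota_m(\psi z). \]
If $z\in\NN(V)[1/t]$, this holds for all $m\geq1$, and
$\Tr_{F_1/F}\iota_1(z)=p\,\iota_0(\psi z)-\phi^{-1}\iota_0(z)$.
\end{lemm}

\begin{proof}
Writing $z=\sum_{i=0}^{p-1}(1+\pi)^i\phi(z_i)$, we get
$\iota_{m+1}(z)=\sum_i\zeta_{m+1}^i\,e^{it/p^{m+1}}\iota_m(z_i)$. If
$m\geq1$, the trace of $\zeta_{m+1}^i$ is $p$ for $i=0$ and $0$ otherwise.
If $m=0$, each of these traces is smaller by $1$, and
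$\sum_ie^{it/p}\iota_0(z_i)=\phi^{-1}\iota_0(z)$, where $\phi$ acts on
$M_0$ with $\phi(t)=pt$.
\end{proof}

It follows that for $z\in D[1/t]^{\psi=1}$ and $n\geq0$, the element
\[ T_n(z)=p^{-m}\Tr_{F_m/F_n}\partial_V(\iota_mz)
\in F_n\otimes_F\dcris(V) \]
is independent of $m\gg0$, and that if $z\in\NN(V)[1/t]$, then
\begin{equation}\label{T}
T_n(z)=\begin{cases}
p^{-n}\,\partial_V(\iota_nz)&\text{if $n\geq1$,}\\
(1-p^{-1}\phi^{-1})\,\partial_V(\iota_0z)&\text{if $n=0$.}
\end{cases}
\end{equation}
We have $T_n=\Tr_{F_{n+1}/F_n}T_{n+1}$, and both $\exp$ and $\exp^*$
exchange trace and corestriction. So in the theorems below, the case
$n<n_0$ follows from the case $n=n_0$. \emph{In the proofs we therefore
assume that $n\geq n_0$, and we write $\gamma=\gamma_n$.}

The map $T_n$ kills $(\gamma-1)\bigl(D[1/t]^{\psi=1}\bigr)$, so
\begin{equation}\label{const}
T_n(\lambda z)=\lambda_0\,T_n(z)\quad\text{if}\quad
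\lambda\in\lambda_0+(\gamma-1)\HH,\ \lambda_0\in\Qp.
\end{equation}
For instance, $T_n(\nabla_iz)=-i\,T_n(z)$.

For $m\geq n$, put $M_m^+=M_m\cap(\bdR^+\otimes V)$, and let $M_m^0$ be
the kernel of the projector
$p^{n-m}\Tr_{F_m/F_n}\circ\,\partial_V$ from $M_m$ onto
$F_n\otimes_F\dcris(V)$. By the definition of $T_n$,
\begin{equation}\label{split}
\iota_m(z)-p^nT_n(z)\in M_m^0\qquad(z\in D[1/t]^{\psi=1},\ m\gg0).
\end{equation}

\begin{lemm}\label{local}
The operator $\gamma-1$ is bijective on $M_m^0$ and on $M_m^0\cap M_m^+$.
In particular, $M_m^{\gamma=1}=F_n\otimes_F\dcris(V)$.
\end{lemm}

\begin{proof}
Take a basis $(d_i)$ of $\dcris(V)$ adapted to the filtration, with $d_i$
of degree $k_i$. The $t^{-k_i}d_i$ form a basis of $\bdR^+\otimes V$, so
$M_m^+=\bigoplus_it^{-k_i}F_m[[t]]\,d_i$. Since $\gamma$ acts on each
coefficient separately, it suffices to see that $\gamma-1$ is injective on
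the finite dimensional spaces $F_mt^k$, $k\neq0$, and
$\ker\Tr_{F_m/F_n}$. On the first, the power $\gamma_m$ of $\gamma$ acts
by $\chi(\gamma_m)^k\neq1$. The second meets $F_m^{\gamma=1}=F_n$ in $0$.
\end{proof}

\subsection{The exponential}\label{parexp}

\begin{prop}\label{key}
Let $n\geq n_0$ and $w\in D[1/t]^{\psi=1}$. If $y=(\gamma_n-1)w$ belongs
to $D$, then $h^1_{F_n,V}(y)=\exp_{F_n,V}(p^nT_n(w))$.
\end{prop}

\begin{proof}
Take any $b$ satisfying \eqref{b}, put $\beta=w-b$, and let $m$ be large.
The cocycle \eqref{c} is $\sigma\mapsto(\sigma-1)\beta$. We check the two
conditions of \eqref{defexp}, with $a=p^nT_n(w)$.

Let $x=(\phi-1)\beta$. By \eqref{b} and the equation $\psi w=w$, this is
an element of $D[1/t]$ which is fixed by $\gamma$ and killed by $\psi$.
By lemma \ref{local}, $\iota_{m+1}(x)$ lies in $F_n\otimes_F\dcris(V)$,
so lemma \ref{trace} gives
\[ \iota_{m+1}(x)=p^{-1}\Tr_{F_{m+1}/F_m}\iota_{m+1}(x)
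=\iota_m(\psi x)=0. \]
Hence $x=0$, and $\beta\in\bcris^{\phi=1}\otimes V$ by \eqref{Be}.

Next, $u=\iota_m(w)-a$ lies in $M_m^0$ by \eqref{split}, and
$(\gamma-1)u=\iota_m(y)$ lies in $M_m^+$ because $y\in D$. By lemma
\ref{local}, $u\in M_m^+$. Therefore
\[ \beta-a=\iota_m(\beta)-a=u-\iota_m(b)\in\bdR^+\otimes V. \qedhere \]
\end{proof}

This gives the first formula, \cite[theorem II.3]{Ber03}.

\begin{theo}\label{exp}
For $y\in\NN(V)^{\psi=1}$ and $n\geq0$, with $T_n(y)$ given by \eqref{T},
\[ h^1_{F_n,V}(\nabla_{h-1}\cdots\nabla_0\,y)
=(-1)^{h-1}(h-1)!\,\exp_{F_n,V}(T_n(y)). \]
\end{theo}

\begin{proof}
As a power series in $\gamma-1$, we have
$\nabla_i=-i+p^{-n}(\gamma-1)+\cdots$. Hence
$\nabla_{h-1}\cdots\nabla_0=(\gamma-1)\lambda$, where $\lambda\in\HH$ has
constant term $p^{-n}(-1)^{h-1}(h-1)!$. Apply proposition \ref{key} to
$w=\lambda y$, and use \eqref{const}.
\end{proof}

\subsection{The dual exponential}
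The second formula is \cite[theorem II.6]{Ber03}.

\begin{theo}\label{dual}
For $y\in D^{\psi=1}$ and $n\geq0$,
\[ \exp^*_{F_n,V^*(1)}\bigl(h^1_{F_n,V}(y)\bigr)=T_n(y). \]
\end{theo}

\begin{proof}
Let $m$ be large. By \eqref{split} and lemma \ref{local}, we can write
$\iota_m(y)=p^nT_n(y)+(\gamma-1)u$ with $u\in M_m$. If $\sigma$ maps to
$\gamma^s$, then $\log\chi(\sigma)=sp^n$, and applying $\iota_m$ to
\eqref{c} gives
\[ c(\sigma)=\log\chi(\sigma)\,T_n(y)+(\sigma-1)(u-\iota_m(b)). \]
This is \eqref{kato}.
\end{proof}

We show in the appendix that every $y\in D^{\psi=1}$ lies in
$\NN(V)[1/t]$, so that $T_n(y)$ is always given by \eqref{T}. For the
elements used below, this is clear from their definition.

\subsection{Twists}
We have $\drig(V(j))=D\otimes e_j$ and
$\dcris(V(j))=\dcris(V)\otimes t^{-j}e_j$. For $y\in\NN(V)^{\psi=1}$, put
\[ y_j=\partial^{-j}y\otimes t^{-j}e_j\in\NN(V(j))^{\psi=1}. \]
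For $j\leq0$ this is $(\nabla_{-j-1}\cdots\nabla_0\,y)\otimes e_j$. For
$j>0$ it stands, as in the proof of \cite[theorem II.10]{Ber03}, for any
element of $\NN(V(j))^{\psi=1}$ with
$\partial^jy_j=y\otimes t^{-j}e_j$.

\begin{theo}\label{twist}
Let $y\in\NN(V)^{\psi=1}$, $Y=\nabla_{h-1}\cdots\nabla_0\,y$ and $n\geq0$.
If $h+j\geq1$, then
\[ h^1_{F_n,V(j)}(Y\otimes e_j)
=(-1)^{h+j-1}(h+j-1)!\,\exp_{F_n,V(j)}(T_n(y_j)). \]
If $h+j\leq0$, then
\[ \exp^*_{F_n,V^*(1-j)}\bigl(h^1_{F_n,V(j)}(Y\otimes e_j)\bigr)
=\frac{1}{(-h-j)!}\,T_n(y_j). \]
In both cases $T_n(y_j)$ is given by \eqref{T} for $V(j)$.
\end{theo}

\begin{proof}
If $h+j\geq1$, then $Y\otimes e_j=t^{h+j}\partial^{h+j}y_j$, and we apply
theorem \ref{exp} to $V(j)$, $h+j$ and $y_j$. If $h+j\leq0$, the relation
$(\nabla_iz)\otimes e_j=\nabla_{i+j}(z\otimes e_j)$ gives
$y_j=\prod_{i=h+j}^{-1}\nabla_i\,(Y\otimes e_j)$. So
$T_n(y_j)=(-h-j)!\,T_n(Y\otimes e_j)$ by \eqref{const}, and we apply
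theorem \ref{dual}.
\end{proof}

\subsection{Iwasawa cohomology}\label{iw}
The facts in this paragraph are needed only to translate theorem
\ref{twist} into Perrin-Riou's language. Let $\Hiw(F,V)$ be
$\Qp\otimes\varprojlim_nH^1(F_n,L)$, for a stable lattice $L\subset V$. By
theorems of Fontaine \cite[II.1]{CC99} and Pottharst (see
\cite[\S4.4]{KPX14}), there is an isomorphism
$D^{\psi=1}\simeq\HH\otimes_\Lambda\Hiw(F,V)$, under which the natural
projection to $H^1(F_n,V(j))$ is
\[ \pr_{n,j}(Y)=h^1_{F_n,V(j)}(Y\otimes e_j). \]
By \cite[\S3.2]{PR94}, the $\Lambda[1/p]$-module $\Hiw(F,V)/V^{H_F}$ is
free of finite rank, and $\Hiw(F,V(j))_{\Gamma_n}$ injects into
$H^1(F_n,V(j))$.

Thus $D^{\psi=1}/V^{H_F}$ is free over $\HH$. For $j\gg0$ the maps
$\pr_{n,j}$ factor through it, since $V^{H_F}(j)$ then has no
$\Gamma_n$-coinvariants. An element killed by all of these maps is zero:
its coordinates vanish at $\chi^{-j}$ for all $j\gg0$, and a nonzero
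element of $\HH$ cannot do so.

\subsection{Perrin-Riou's map}
The map $\lambda\otimes d\mapsto\lambda(1+\pi)\otimes d$ identifies
$\HH\otimes_{\Qp}\dcris(V)$ with $\NN(V)^{\psi=0}$. The operator
$\partial$ is bijective on this module, and $(\partial^kf)(0)$ is the
value of $f$ at $\chi^k$. For $k\in\ZZ$, let $\Delta_k(f)$ be the class of
this value in $\dcris(V)/(1-p^k\phi)$. Only finitely many of these
quotients are nonzero. Those with $k>h$ vanish, because the slopes of
$\phi$ are at least $-h$ by weak admissibility. Put
$\Delta=\bigoplus_{k=0}^h\Delta_k$.

Call $f\in\NN(V)^{\psi=0}$ \emph{good} if $\Delta_k(f)=0$ for all
$k\in\ZZ$. Then its twists $f_j=\partial^{-j}f\otimes t^{-j}e_j$ are good
too. Since $\Delta_k\circ\nabla_k=0$, any $f$ becomes good after
multiplication by a finite product of $\nabla_k$'s.

Perrin-Riou's exponential \cite[3.2.3]{PR94}, extended by linearity and
with the signs used in \cite{Ber03}, is an $\HH$-linear map from
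$\NN(V)^{\psi=0,\Delta=0}$ to $D^{\psi=1}/V^{H_F}$ with the following
defining property. If $f$ is good, $n\geq1$ and $j\gg0$, then $\pr_{n,j}$
sends the image of $f$ to
\begin{equation}\label{interp}
(-1)^{h+j-1}(h+j-1)!\,\exp_{F_n,V(j)}(T_n(y_j)),
\quad\text{where }(1-\phi)y_j=f_j.
\end{equation}
The third formula is \cite[theorem II.13]{Ber03}.

\begin{theo}\label{PR}
Every $f\in\NN(V)^{\psi=0,\Delta=0}$ is of the form $(1-\phi)y$ with
$y\in\NN(V)^{\psi=1}$. The element
\[ \Omega_{V,h}(f)=\nabla_{h-1}\cdots\nabla_0\,y
\in\dhol(V)^{\psi=1}/V^{H_F} \]
is independent of $y$, and $\Omega_{V,h}$ is Perrin-Riou's exponential. If
$V$ does not contain $\Qp(h)$, then $\Omega_{V,h}(f)$ is already well
defined in $\dhol(V)^{\psi=1}$.
\end{theo}

\begin{proof}
For $k\geq0$, choose $d_k\in\dcris(V)$ with
$(1-p^k\phi)d_k=(\partial^kf)(0)/k!$. Then
$g=f-(1-\phi)\sum_{k<N}t^kd_k$ is divisible by $\pi^N$. On each closed
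subdisk we have $|\phi^i(\pi)|=O(p^{-i})$, so $\sum_{i\geq0}\phi^i(g)$
converges once $p^N$ exceeds the norm of $\phi$ on $\dcris(V)$. This
solves $(1-\phi)y=f$ in $\NN(V)$, and $\psi f=0$ gives $\psi y=y$.

By expanding in powers of $t$, we see that the kernel of $1-\phi$ on
$\NN(V)$ is $\bigoplus_{k=0}^ht^k\dcris(V)^{\phi=p^{-k}}$. The operator
$t^h\partial^h$ kills the summands with $k<h$ and preserves the last one.
That summand lies in $D^{\phi=1}=V^{H_F}$, and $G_F$ acts on it by
$\chi^h$. This proves both claims of independence.

Let $f$ be good and $j\geq0$. Solve $(1-\phi)y_j=f_j$, and define $y$ by
$y\otimes e_j=t^j\partial^jy_j$. Then $(1-\phi)y=f$, so theorem
\ref{twist} shows that $\pr_{n,j}(\Omega_{V,h}(f))$ is given by
\eqref{interp} for $j\gg0$. By paragraph \ref{iw}, the two maps agree on
good elements. They are $\HH$-linear with values in a free module, so they
agree everywhere.
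\end{proof}

\subsection{The reciprocity law}
Let $W=V^*(1)$. We have $\HH$-valued pairings on
$\NN(V)^{\psi=0}\times\NN(W)^{\psi=0}$ and on
$D^{\psi=1}\times\drig(W)^{\psi=1}$, induced by $[\cdot,\cdot]$ and by the
cup products over the $F_n$ (see \cite[\S3.6]{PR94}). Their values at
$\chi^{-j}$ are
\begin{align*}
\{f,f'\}(\chi^{-j})&=[f_j(0),f'_{-j}(0)],\\
\langle Y,Y'\rangle(\chi^{-j})&=\pr_{0,j}(Y)\cup\pr_{0,-j}(Y').
\end{align*}
Both are linear in the first variable, and semilinear in the second for
the involution $g\mapsto g^{-1}$, which sends $\nabla_i$ to
$-\nabla_{-i}$. After inverting the $\nabla_i$, we can define
$\Omega_{V,h}(f)$ for all $f\in\NN(V)^{\psi=0}$ by linearity, and for all
$h\in\ZZ$ by the relation $\Omega_{V,h+1}=\nabla_h\Omega_{V,h}$. Let
$\sigma_{-1}\in\Gamma$ satisfy $\chi(\sigma_{-1})=-1$.

\begin{theo}
For $f\in\NN(V)^{\psi=0}$, $f'\in\NN(W)^{\psi=0}$ and any $h\in\ZZ$,
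\[ (-1)^h\langle\Omega_{V,h}(f),\sigma_{-1}\Omega_{W,1-h}(f')\rangle
=-\{f,f'\}. \]
\end{theo}

\begin{proof}
By semilinearity, the left side does not depend on $h$. So we may take $h$
large enough for both $V$ and $W$, and we may take $f$ and $f'$ good. It
suffices to compare the values at $\chi^{-j}$ for $j\gg0$. Write
$f_j=(1-\phi)y_j$ and $f'=(1-\phi)y'$. The two halves of theorem
\ref{twist} give
\[ \langle\Omega_{V,h}(f),\Omega_{W,h}(f')\rangle(\chi^{-j})
=(-1)^{h+j-1}\frac{(h+j-1)!}{(j-h)!}\,[T_0(y_j),T_0(y'_{-j})]. \]
Replacing $\Omega_{W,h}$ by $\sigma_{-1}\Omega_{W,1-h}$ multiplies this by
$(-1)^j$ and divides it by $\prod_{i=1-h}^{h-1}(j-i)$, which cancels the
factorials. Finally, $1-p^{-1}\phi^{-1}$ and $1-\phi$ commute and are
adjoint to each other, so by \eqref{T} the bracket equals
$[(1-\phi)y_j(0),(1-\phi)y'_{-j}(0)]=[f_j(0),f'_{-j}(0)]$.
\end{proof}

\appendix
\section{The poles of $\psi$-invariant elements}

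The following result shows that \eqref{T} applies to every $y$ in theorem
\ref{dual}. For elements of $D^{\psi=1}$ it is proved in \cite{BF17} using
modules of finite height. We use instead Colmez's correspondence between
$\RR/\RR^+$ and locally analytic functions on $\Zp$ (see \cite{Col16}).

\begin{prop}
We have $D[1/t]^{\psi=1}\subset\NN(V)[1/t]$.
\end{prop}

\begin{proof}
For $g\in\RR\otimes_F\dcris(V)$, let $\Res(g)$ be the coefficient of
$\pi^{-1}$ in $g/(1+\pi)$. Then $\Res\circ\,\psi=\phi^{-1}\circ\Res$,
because $\RR=\partial\RR\oplus F\pi^{-1}$, $\Res\circ\,\partial=0$,
$\psi\partial=p\,\partial\psi$ and $\psi(\pi^{-1})=\pi^{-1}$.

Let $z\in D[1/t]^{\psi=1}$. Choose $k$ such that $f=t^kz$ lies in
$\RR\otimes_F\dcris(V)$, and write $f=\sum a_i\pi^i$ with
$a_i\in\dcris(V)$. For $s\in\Zp$, put
\[ \Phi(s)=\Res\bigl((1+\pi)^sf\bigr)
=\sum_{i\geq0}\binom{s-1}{i}a_{-1-i}. \]
The $a_{-1-i}$ tend to $0$ geometrically, so $\Phi$ is locally analytic by
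Amice's theorem \cite{Ami64}. From
$\psi((1+\pi)^{ps}f)=p^{-k}(1+\pi)^sf$ we get $\Phi(ps)=A\Phi(s)$, where
$A=p^{-k}\phi$ is a $\Qp$-linear automorphism of $\dcris(V)$.

The Taylor coefficients $c_i$ of $\Phi$ at $0$ satisfy $Ac_i=p^ic_i$, so
almost all of them vanish. Thus $\Phi$ is a polynomial near $0$, and by
the functional equation it is that polynomial on all of $\Zp$. The Mahler
expansion of $\Phi(s+1)$ is then finite, which means that
$f\in\NN(V)[1/\pi]$. Since $\pi$ divides $t$ in $\RR^+$, we conclude that
$z\in\NN(V)[1/t]$.
\end{proof}

\begin{thebibliography}{KPX14}

\bibitem[Ami64]{Ami64} Y. Amice, \emph{Interpolation $p$-adique}, Bull.
Soc. Math. France 92 (1964), 117--180.

\bibitem[Ben00]{Ben00} D. Benois, \emph{On Iwasawa theory of crystalline
representations}, Duke Math. J. 104 (2000), 211--267.

\bibitem[Ber02]{Ber02} L. Berger, \emph{Repr\'esentations $p$-adiques et
\'equations diff\'erentielles}, Invent. Math. 148 (2002), 219--284.

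\bibitem[Ber03]{Ber03} L. Berger, \emph{Bloch and Kato's exponential map:
three explicit formulas}, Doc. Math., Extra Volume Kato (2003), 99--129;
arXiv:math/0209283. Theorem numbers refer to the journal version.

\bibitem[Ber04]{Ber04} L. Berger, \emph{Limites de repr\'esentations
cristallines}, Compos. Math. 140 (2004), 1473--1498.

\bibitem[Ber08]{Ber08} L. Berger, \emph{Construction de
$(\phi,\Gamma)$-modules: repr\'esentations $p$-adiques et $B$-paires},
Algebra Number Theory 2 (2008), 91--120.

\bibitem[BF17]{BF17} L. Berger and L. Fourquaux, \emph{Iwasawa theory and
$F$-analytic Lubin-Tate $(\phi,\Gamma)$-modules}, Doc. Math. 22 (2017),
999--1030.

\bibitem[BK90]{BK90} S. Bloch and K. Kato, \emph{$L$-functions and
Tamagawa numbers of motives}, The Grothendieck Festschrift I,
Birkh\"auser, 1990, 333--400.

\bibitem[CC98]{CC98} F. Cherbonnier and P. Colmez, \emph{Repr\'esentations
$p$-adiques surconvergentes}, Invent. Math. 133 (1998), 581--611.

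\bibitem[CC99]{CC99} F. Cherbonnier and P. Colmez, \emph{Th\'eorie
d'Iwasawa des repr\'esentations $p$-adiques d'un corps local}, J. Amer.
Math. Soc. 12 (1999), 241--268.

\bibitem[Col98]{Col98} P. Colmez, \emph{Th\'eorie d'Iwasawa des
repr\'esentations de de Rham d'un corps local}, Ann. of Math. 148 (1998),
485--571.

\bibitem[Col16]{Col16} P. Colmez, \emph{Repr\'esentations localement
analytiques de $\mathrm{GL}_2(\Qp)$ et $(\phi,\Gamma)$-modules},
Represent. Theory 20 (2016), 187--248.

\bibitem[Kat93]{Kat93} K. Kato, \emph{Lectures on the approach to Iwasawa
theory for Hasse-Weil $L$-functions via $B_{\mathrm{dR}}$, I}, Lecture
Notes in Math. 1553, Springer, 1993, 50--163.

\bibitem[Ked05]{Ked05} K. Kedlaya, \emph{Slope filtrations revisited},
Doc. Math. 10 (2005), 447--525.

\bibitem[KPX14]{KPX14} K. Kedlaya, J. Pottharst and L. Xiao,
\emph{Cohomology of arithmetic families of $(\phi,\Gamma)$-modules}, J.
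Amer. Math. Soc. 27 (2014), 1043--1115.

\bibitem[Nak14]{Nak14} K. Nakamura, \emph{Iwasawa theory of de Rham
$(\phi,\Gamma)$-modules over the Robba ring}, J. Inst. Math. Jussieu 13
(2014), 65--118.

\bibitem[PR94]{PR94} B. Perrin-Riou, \emph{Th\'eorie d'Iwasawa des
repr\'esentations $p$-adiques sur un corps local}, Invent. Math. 115
(1994), 81--161.

\bibitem[Rie16]{Rie16} A. Riedel, \emph{On Perrin-Riou's exponential map
for $(\phi,\Gamma)$-modules}, arXiv:1609.06067.

\end{thebibliography}

\end{document}
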